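\documentclass[12pt,onecolumn,journal]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Qm}{\mathbf{Q}}
\newcommand{\Um}{\mathbf{U}}
\newcommand{\Xm}{\mathbf{X}}
\newcommand{\Ym}{\mathbf{Y}}
\newcommand{\Cs}{\mathsf{C}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the cooperative encoding bound for secrecy in
interference channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits the inner bound of Koyluoglu and El Gamal on the secrecy
capacity region of the two-user interference channel with an external
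eavesdropper. We prove the whole bound from first principles by estimating
one quantity: the ratio $\Gamma$ of the total likelihood of the competing
codewords to the likelihood of the transmitted ones. A single chain of
inequalities shows that $\E\log(1+\Gamma)$ vanishes at all three receiving
terminals. At a legitimate receiver this number bounds the error probability,
and at the eavesdropper it controls the leakage. The proof needs no typical
sets, no Fano inequality, no multiple access coding theorem, and no
resolvability lemma. It also covers the Gaussian version of the bound.
\end{abstract}


\section{Introduction}
\label{sec:intro}

Message splitting for the interference channel goes back to Han and
Kobayashi~\cite{HK}. Koyluoglu and El Gamal~\cite{KE} combined it with
randomized codebooks~\cite{Wyner} and channel prefixing~\cite{CK} to protect
both messages from an external eavesdropper. Their main result,
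\cite[Theorem~1]{KE}, is an achievable region built on six codebooks. Its
proof invokes the joint typicality analysis of the multiple access channel at
the two receivers and at the eavesdropper. It then expands the equivocation
into entropy terms, which are bounded using Fano's inequality and a
single-letterization lemma from~\cite{Wyner}.

Later work on related models offers two other routes. One bounds the
eavesdropper's uncertainty about the codeword indices by counting typical
codewords~\cite{Chia,CKV}. The other shows that each bin approximately
reproduces a fixed output distribution~\cite{Hayashi,YA,HC,XWC}. This second
route, channel resolvability, also gives strong secrecy. Both routes pair
their secrecy lemma with a separate analysis of the decoding error.

This work shows that one elementary lemma is enough. At each terminal, let
$\Gamma$ be the sum of the likelihoods of the competing codeword tuples,
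divided by the likelihood of the transmitted tuple. The lemma states that
$\E\log(1+\Gamma)\to0$. It is used in two ways:

$1$) A receiver that maximizes the likelihood can err only if $\Gamma\geq1$.

$2$) Given the messages, the probability of the eavesdropper's observation is
the likelihood of the transmitted tuple times $1+\Gamma$, divided by the number
of randomization choices. Taking logarithms gives the leakage bound, already
in single-letter form.

The ingredients have a history. The encoders are those of~\cite{KE}, and the
balance between the randomization rate and the eavesdropper's information is
Wyner's~\cite{Wyner}, as used in~\cite{KE}. The closest precedent for our lemma
is the single-user coding theorem for equivocation of Feder and
Merhav~\cite{FM}. Averaging the unsent codewords by Jensen's inequality is used
for resolvability in~\cite{Hayashi,HKr} and for decoding in~\cite{YAG}. Raising
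likelihood ratios to a small power is Gallager's device, which he also
applied, subset by subset, to the multiple access channel~\cite{Gallager}.
Our contribution is to obtain both reliability and secrecy, on the entire
region of~\cite{KE}, from one such estimate.

Section~\ref{sec:II} states the theorem and describes the code.
Section~\ref{sec:III} treats Gaussian channels, and Section~\ref{sec:IV}
concludes. The analysis of the code is in Appendix~\ref{app:A}, and the power
constraint is handled in Appendix~\ref{app:B}.


\section{Security for the Discrete Memoryless Interference Channel}
\label{sec:II}

\subsection{System Model and Notations}

Logarithms are to base $2$, and bold letters denote sequences of length $n$,
as in $\Ym=(Y(1),\dots,Y(n))$. The interference channel with an eavesdropper
(IC-E) is a memoryless channel $p(y_1,y_2,y_e|x_1,x_2)$ on finite alphabets.
The messages $W_1$ and $W_2$ are independent, and $W_k$ is uniform on $M_k$
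values. Transmitter $k$ maps $W_k$ to $\Xm_k$ using private randomness.
Receiver $k$ estimates $W_k$ from $\Ym_k$, with average error probability
$P_{e,k}$. The eavesdropper knows the code and observes $\Ym_e$. We write
$W=(W_1,W_2)$.

A pair $(R_1,R_2)$ is achievable if, for every $\epsilon>0$ and all large $n$,
some code satisfies
\begin{equation}\label{eq:def}
\frac1n\log M_k\geq R_k-\epsilon,\qquad
P_{e,k}\leq\epsilon\quad(k=1,2),\qquad
\frac1n I(W;\Ym_e)\leq\epsilon .
\end{equation}
The last condition is the joint equivocation constraint of~\cite{KE}, since
$I(W;\Ym_e)=\log(M_1M_2)-H(W|\Ym_e)$. The closure of the set of achievable
pairs is the secrecy capacity region $\mathbb{C}^{\textrm{IC-E}}$.

The bound involves a time-sharing variable $Q$ and six auxiliary variables,
which we call \emph{layers}. Let
\[
\Ac=\Ac_e=\{C_1,S_1,O_1,C_2,S_2,O_2\},\quad
\Ac_1=\{C_1,S_1,C_2,O_2\},\quad
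\Ac_2=\{C_2,S_2,C_1,O_1\}.
\]
We write $U_a$ for the variable named by $a\in\Ac$. Layer $a$ has a secrecy
rate $R_a$ and a randomization rate $R_a^x$. For $\Dc\subseteq\Ac$, we put
$U_\Dc=(U_a)_{a\in\Dc}$ and $R_\Dc=\sum_{a\in\Dc}R_a$, and likewise for other
rates.

\subsection{Inner Bound}

\begin{theorem}[Koyluoglu and El Gamal {\cite[Theorem~1]{KE}}]\label{thm:main}
Let $\Pc$ be the set of distributions on finite alphabets of the form
\[
p(q)\Big(\prod_{a\in\Ac}p(u_a|q)\Big)\,
p(x_1|c_1,s_1,o_1)\,p(x_2|c_2,s_2,o_2).
\]
For $p\in\Pc$, let $\Rc(p)$ be the closure of the set of pairs
$(R_1,R_2)=(R_{C_1}+R_{S_1},\,R_{C_2}+R_{S_2})$ obtained from nonnegative
rates $R_a,R_a^x$ with $R_{O_1}=R_{O_2}=0$ and
\begin{align}
R_\Dc+R_\Dc^x&\leq I(U_\Dc;Y_k|U_{\Ac_k\setminus\Dc},Q),
   &&\Dc\subseteq\Ac_k,\ k=1,2,\label{eq:rx}\\
R_\Dc^x&\leq I(U_\Dc;Y_e|U_{\Ac\setminus\Dc},Q),
   &&\Dc\subseteq\Ac,\label{eq:eve}\\
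R_\Ac^x&=I(U_\Ac;Y_e|Q).\label{eq:sum}
\end{align}
Then the closure of $\bigcup_{p\in\Pc}\Rc(p)$ is contained in
$\mathbb{C}^{\textrm{IC-E}}$.
\end{theorem}

\begin{IEEEproof}
As $\mathbb{C}^{\textrm{IC-E}}$ is closed, it suffices to treat one $p\in\Pc$
and one choice of rates satisfying \eqref{eq:rx}--\eqref{eq:sum}. Fix
$\theta\in(0,1)$, which will be taken close to $1$.

\textbf{Codebook Generation:}

Put $M_a=\lfloor2^{n\theta R_a}\rfloor$ and
$M_a^x=\lfloor2^{n\theta R_a^x}\rfloor$. An index of layer $a$ is a pair
$l_a=(w_a,w_a^x)$, whose message part takes $M_a$ values and whose
randomization part takes $M_a^x$ values. Draw $\Qm$ i.i.d.\ from $p(q)$. Given
$\Qm$, draw all symbols $U_a(l_a,t)$ of all codewords $\Um_a(l_a)$
independently, with laws $p(u_a|Q(t))$. Let $\Cs$ consist of $\Qm$ and the six
codebooks.

\textbf{Encoding:}

Identify $W_k$ with $(W_{C_k},W_{S_k})$, so that $M_k=M_{C_k}M_{S_k}$. The
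parts $W_{O_k}$ are constant. In each of its three layers, transmitter $k$
draws $W_a^x$ uniformly and independently, and selects the codeword with index
$L_a=(W_a,W_a^x)$. It passes the three selected codewords through the
memoryless channel $p(x_k|c_k,s_k,o_k)$ and sends the result.

\textbf{Decoding:}

For $j\in\{1,2,e\}$, define the likelihood of a tuple $l=(l_a)_{a\in\Ac_j}$ by
\begin{equation}\label{eq:lambda}
\lambda_j(l)=\prod_{t=1}^n
p\big(Y_j(t)\,\big|\,(U_a(l_a,t))_{a\in\Ac_j},\,Q(t)\big),
\end{equation}
where the factors are values of the single-letter law $p(y_j|u_{\Ac_j},q)$.
Receiver $k$ finds a tuple maximizing $\lambda_k$ and outputs its message parts
in the layers $C_k$ and $S_k$.

Appendix~\ref{app:A} shows that, for $\theta$ close enough to $1$, some
realization of $\Cs$ satisfies \eqref{eq:def}.
\end{IEEEproof}

We add three remarks.

\begin{enumerate}
\item The inequalities \eqref{eq:rx} and \eqref{eq:eve} may be tight, and any
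rate may be zero. Multiplying by $\theta$ creates slack for every set of layers
with a positive total rate. A set with total rate zero contributes no
competitor.

\item Coinciding codewords need no attention, because the analysis counts
indices rather than distinct sequences.

\item In~\cite{KE}, the rate condition is written as $\frac1n\log M_k=R_k$,
with rounding ignored. This convention is covered as well. Our error and
leakage bounds use the message sizes only through $M_a\leq2^{n\theta R_a}$. One
may therefore freeze the message rates at $\theta_0R_a$, with $\theta_0<1$,
while $\theta\to1$. Letting $\theta_0\to1$ then gives $(R_1,R_2)$ in the
closure.
\end{enumerate}


\section{Security for the Gaussian Interference Channel}
\label{sec:III}

Consider the channel
\begin{align*}
Y_1&=X_1+\sqrt{c_{21}}X_2+Z_1,\\
Y_2&=\sqrt{c_{12}}X_1+X_2+Z_2,\\
Y_e&=\sqrt{c_{1e}}X_1+\sqrt{c_{2e}}X_2+Z_e,
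\end{align*}
with standard Gaussian noises and the constraints
$\frac1n\sum_tX_k(t)^2\leq P_k$. Denote its secrecy capacity region by
$\mathbb{C}^{\textrm{GIC-E}}$. Let $\Pc_G$ be the following class of
distributions. The variable $Q$ takes finitely many values. Given $Q=q$, the
six layers and two jamming signals $J_1,J_2$ are independent centered Gaussian
variables, whose variances may depend on $q$. The inputs are
$X_k=C_k+S_k+O_k+J_k$, with $\E X_k^2\leq P_k$. The same argument yields the
Gaussian bound of~\cite[Section~III]{KE}, without quantization.

\begin{corollary}\label{cor:G}
The closure of $\bigcup_{p\in\Pc_G}\Rc(p)$ is contained in
$\mathbb{C}^{\textrm{GIC-E}}$.
\end{corollary}

\begin{IEEEproof}
See Appendix~\ref{app:B}.
\end{IEEEproof}


\section{Conclusions}
\label{sec:IV}

We derived the cooperative encoding bound from one estimate on a sum of
likelihood ratios, applied at three terminals. The estimate rests on one
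conditional expectation and Jensen's inequality, and its proof does not depend
on the number of layers or on which receiver decodes them. The secrecy
guarantee is the normalized one of~\cite{KE}; we make no claim about strong
secrecy.


\appendices

\section{Proof of Theorem~\ref{thm:main}}
\label{app:A}

Probabilities and expectations include the choice of $\Cs$. Write
$U_a(t)=U_a(L_a,t)$ for the transmitted symbols. The indices are independent of
$\Cs$, so the tuples $(Q(t),U_\Ac(t),Y_1(t),Y_2(t),Y_e(t))$ are i.i.d.\ with the
single-letter law.

For $k=1,2$, let $\Lc_k$ be the list of all index tuples on $\Ac_k$. Let
$\Lc_e$ be the list of those tuples on $\Ac$ whose message parts are the
transmitted ones. Each list contains the transmitted tuple, restricted to the
layers concerned, which we denote by $L$. Its likelihood is almost surely
positive, so we may define
\[
\Gamma_j=\sum_{l\in\Lc_j,\ l\neq L}\frac{\lambda_j(l)}{\lambda_j(L)},
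\qquad j=1,2,e.
\]
Lemma~\ref{lem:odds}, at the end of this appendix, shows that
$\E\log(1+\Gamma_j)\to0$ for each $j$.

\textbf{Probability of Error Analysis:}

If receiver $k$ errs, then some $l\neq L$ has $\lambda_k(l)\geq\lambda_k(L)$,
and so $\log(1+\Gamma_k)\geq1$. Hence
\begin{equation}\label{eq:error}
\E P_{e,k}\leq\E\log(1+\Gamma_k)\to0 .
\end{equation}

\textbf{Equivocation Computation:}

Let $M^x=\prod_{a\in\Ac}M_a^x$. Given $W$ and $\Cs$, the transmitted tuple is
uniform on the $M^x$ elements of $\Lc_e$. Since $\lambda_e$ involves all six
layers, it is the actual transition probability from the codewords to $\Ym_e$.
The conditional probability of the observed sequence is therefore
\[
P(\Ym_e|W,\Cs)=\frac1{M^x}\sum_{l\in\Lc_e}\lambda_e(l)
=\frac{\lambda_e(L)\,(1+\Gamma_e)}{M^x}.
\]
Replacing $P(\Ym_e|\Cs)$ by $\prod_tp(Y_e(t)|Q(t))$ in the definition of mutual
information adds an average relative entropy, which is nonnegative. Thus
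\begin{align}
I(W;\Ym_e|\Cs)
&\leq\E\log\frac{P(\Ym_e|W,\Cs)}{\prod_tp(Y_e(t)|Q(t))}\nonumber\\
&=nI(U_\Ac;Y_e|Q)-\log M^x+\E\log(1+\Gamma_e)\nonumber\\
&\leq n(1-\theta)R_\Ac^x+6+o(1).\label{eq:leak}
\end{align}
The last line uses \eqref{eq:sum} and $\lfloor x\rfloor\geq x/2$ for $x\geq1$.

Given $\epsilon>0$, choose $\theta$ with
$(1-\theta)(R_1+R_2+R_\Ac^x)<\epsilon$. By \eqref{eq:error} and
\eqref{eq:leak}, the sum of the two error probabilities and the leakage rate
has mean less than $\epsilon$ over $\Cs$ for all large $n$. Some realization
of $\Cs$ then makes all three less than $\epsilon$. Since also
$\log M_k\geq n\theta R_k-2$, this code satisfies \eqref{eq:def}. It remains
to prove the lemma.

\begin{lemma}\label{lem:odds}
For each $\theta\in(0,1)$ and $j\in\{1,2,e\}$, we have
$\E\log(1+\Gamma_j)\to0$ as $n\to\infty$.
\end{lemma}

\begin{IEEEproof}
Put $\Bc=\Ac_j$ and drop the subscript $j$. Let $r_a=R_a+R_a^x$ for a
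legitimate receiver and $r_a=R_a^x$ for the eavesdropper. In either case, the
list $\Lc$ is a product set with $N_a\leq2^{n\theta r_a}$ choices in layer
$a\in\Bc$. For $\Dc\subseteq\Bc$, define
\[
\imath_\Dc(t)=\log
\frac{p(Y(t)|U_\Bc(t),Q(t))}{p(Y(t)|U_{\Bc\setminus\Dc}(t),Q(t))}.
\]
These variables are i.i.d.\ in $t$ and take finitely many values. The
hypotheses \eqref{eq:rx} and \eqref{eq:eve} say precisely that
$r_\Dc\leq\E\,\imath_\Dc(1)$.

Let $F$ consist of $\Qm$, $\Ym$, and the six transmitted indices and
codewords. The transmission does not involve the other codewords. Given $F$,
their symbols are therefore still independent, with laws $p(u_a|Q(t))$. If
$l\in\Lc$ differs from $L$ exactly in the layers of $\Dc$, it follows that
\begin{align*}
\E[\lambda(l)|F]
&=\prod_{t=1}^n\sum_{u_\Dc}p(u_\Dc|Q(t))\,
  p(Y(t)|u_\Dc,U_{\Bc\setminus\Dc}(t),Q(t))\\
&=\prod_{t=1}^np(Y(t)|U_{\Bc\setminus\Dc}(t),Q(t)),
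\end{align*}
where both steps use the independence of the layers given $Q$. For
$\Dc\neq\emptyset$, the number of such tuples is $\prod_{a\in\Dc}(N_a-1)$. This
is at most $2^{n\theta r_\Dc}$, and it is zero if $r_\Dc=0$. Consequently,
\[
\E[\Gamma|F]\leq\sum_{\Dc:\,r_\Dc>0}T_\Dc,
\qquad T_\Dc=\prod_{t=1}^n2^{\theta r_\Dc-\imath_\Dc(t)} .
\]

For $0<\rho\leq1$, the map $x\mapsto x^\rho$ is subadditive, which gives
$\rho\log(1+\sum T_\Dc)\leq\log(1+\sum T_\Dc^\rho)\leq2\sum T_\Dc^\rho$.
Jensen's inequality conditional on $F$, followed by this bound and by
independence in $t$, yields
\begin{equation}\label{eq:chain}
\E\log(1+\Gamma)
\leq\E\log\Big(1+\sum_{\Dc:\,r_\Dc>0}T_\Dc\Big)
\leq\frac2\rho\sum_{\Dc:\,r_\Dc>0}
\Big(\E\,2^{\rho(\theta r_\Dc-\imath_\Dc(1))}\Big)^n .
\end{equation}
Each expectation on the right equals $1$ at $\rho=0$. Its derivative there is
$(\theta r_\Dc-\E\,\imath_\Dc(1))\ln2\leq-(1-\theta)r_\Dc\ln2<0$. A small fixed
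$\rho>0$ thus makes all of these finitely many expectations less than $1$, and
the right side of \eqref{eq:chain} tends to zero.
\end{IEEEproof}


\section{Proof of Corollary~\ref{cor:G}}
\label{app:B}

First ignore the power constraints, and read Appendix~\ref{app:A} with
conditional densities for the outputs and integrals over the layers. The
prefixing channels now depend on $q$, which is harmless because every
likelihood is conditioned on $Q$. Finite alphabets were needed only to
integrate $\imath_\Dc(1)$ and to differentiate the expectations in
\eqref{eq:chain} at $\rho=0$. Given $Q=q$, the variable $\imath_\Dc(1)$ is a
polynomial of degree at most two in jointly Gaussian variables. Its moment
generating function is finite near zero, so both operations remain valid, and
\eqref{eq:error} and \eqref{eq:leak} hold.

Now fix $\delta>0$. For a block length $n'$, use the code of length
$n=\lfloor n'/(1+\delta)\rfloor$ and pad the inputs with zeros. The added
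outputs are independent noise and can be discarded. A transmitter whose input
has energy above $n'P_k$ sends all zeros instead. Let $\Ec$ be the event that
either transmitter does so. The original inputs are i.i.d.\ in $t$ over the
ensemble, with $\E X_k^2\leq P_k$, so $\Pr(\Ec)\to0$ by the law of large
numbers.

Run the original and modified codes with the same randomness. Their outputs
agree outside $\Ec$, so each mean error probability grows by at most
$\Pr(\Ec)$. If $\Ym_e'$ is the modified output at the eavesdropper, then
\begin{align*}
H(W|\Ym_e',\Cs)
&\geq\Pr(\Ec^c)\,H(W|\Ym_e,\Cs,\Ec^c)\\
&\geq H(W|\Ym_e,\Cs,1_\Ec)-\Pr(\Ec)\log(M_1M_2)\\
&\geq H(W|\Ym_e,\Cs)-1-\Pr(\Ec)\log(M_1M_2).
\end{align*}
The leakage thus grows by $o(n)$. Selecting $\Cs$ as in Appendix~\ref{app:A}
shows that $(R_1,R_2)/(1+\delta)$ is achievable, and letting $\delta\to0$
completes the proof.


\begin{thebibliography}{99}

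\bibitem{HK}
T.~S. Han and K.~Kobayashi,
``A new achievable rate region for the interference channel,''
{\em IEEE Trans. Inf. Theory}, vol.~27, no.~1, pp.~49--60, 1981.

\bibitem{KE}
O.~O. Koyluoglu and H.~El~Gamal,
``Cooperative encoding for secrecy in interference channels,''
{\em IEEE Trans. Inf. Theory}, vol.~57, no.~9, 2011; arXiv:0905.3934.

\bibitem{Wyner}
A.~D. Wyner, ``The wire-tap channel,''
{\em Bell Syst. Tech. J.}, vol.~54, no.~8, pp.~1355--1387, 1975.

\bibitem{CK}
I.~Csisz\'ar and J.~K\"orner,
``Broadcast channels with confidential messages,''
{\em IEEE Trans. Inf. Theory}, vol.~24, no.~3, pp.~339--348, 1978.

\bibitem{Chia}
Y.-K. Chia and A.~El~Gamal,
``3-receiver broadcast channels with common and confidential messages,''
arXiv:0910.1407.

\bibitem{CKV}
Y.~Chen, O.~O. Koyluoglu, and A.~J.~H. Vinck,
``Joint secrecy over the $K$-transmitter multiple access channel,''
arXiv:1701.06187.

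\bibitem{Hayashi}
M.~Hayashi,
``General nonasymptotic and asymptotic formulas in channel resolvability and
identification capacity and their application to the wiretap channel,''
{\em IEEE Trans. Inf. Theory}, vol.~52, no.~4, pp.~1562--1575, 2006.

\bibitem{YA}
M.~H. Yassaee and M.~R. Aref,
``Multiple access wiretap channels with strong secrecy,''
in {\em Proc. IEEE Information Theory Workshop}, 2010.

\bibitem{HC}
M.~Hayashi and Y.~Chen,
``Non-adaptive coding for two-way wiretap channel with or without cost
constraints,'' arXiv:2310.13881.

\bibitem{XWC}
H.~Xu, K.-K. Wong, and G.~Caire,
``A new achievable region of the $K$-user MAC wiretap channel with confidential
and open messages under strong secrecy,''
{\em IEEE Trans. Inf. Theory}, vol.~70, no.~12, pp.~9123--9151, 2024.

\bibitem{FM}
M.~Feder and N.~Merhav,
``Relations between entropy and error probability,''
{\em IEEE Trans. Inf. Theory}, vol.~40, no.~1, pp.~259--266, 1994.

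\bibitem{HKr}
J.~Hou and G.~Kramer,
``Informational divergence approximations to product distributions,''
arXiv:1302.0215.

\bibitem{YAG}
M.~H. Yassaee, M.~R. Aref, and A.~Gohari,
``A technique for deriving one-shot achievability results in network
information theory,'' arXiv:1303.0696.

\bibitem{Gallager}
R.~G. Gallager, ``A perspective on multiaccess channels,''
{\em IEEE Trans. Inf. Theory}, vol.~31, no.~2, pp.~124--142, 1985.

\end{thebibliography}

\end{document}
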